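\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness from backscattering data]{Uniqueness from backscattering data for potentials with Yukawa asymptotics in general dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global uniqueness in the inverse backscattering problem, in every dimension $n\ge2$, for complex potentials that equal a non-zero real multiple of $e^{-\mu|x|}/|x|$ up to a term with faster exponential decay. That term may be large and rough, and is subject to no sign, symmetry or genericity condition. We also prove uniqueness from fixed angle data in the same class, and we show that the echo in one single direction determines the averages of the potential around that axis. The proof plays the inversion formula for the scattering matrix against its logarithmic branch point at $k=i\mu/2$. The case of a vanishing tail is not covered.
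\end{abstract}

\maketitle

\section{Introduction and main theorems}

The scattering amplitude $u_\infty(k,\theta,\theta')$ of a potential $q$ in $\RR^n$ records what is seen far away, in the direction $\theta'$, when a plane wave of wave number $k$ and direction $\theta$ meets the potential. In backscattering the receiver is placed at the source, so that only the echoes $u_\infty(k,\theta,-\theta)$ are known. These data have as many variables as $q$. They define the Born approximation $q_B$ through $\widehat{q_B}(-2k\theta)=u_\infty(k,\theta,-\theta)$.

A long series of works shows that $q_B$ and $q$ share their leading singularities, see \cite{GU,OPS,RV,BM,RRe}. Mero\~no \cite{Me} proved in all dimensions that $q-q_B$ is up to one derivative smoother than $q$, and that a larger gain is impossible. The question behind these works is whether $q_B$ determines $q$. The available answers concern potentials that are small, generic or ordered, or whose difference has controlled angular derivatives (references are given in the next section).

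Our objective is to prove uniqueness, with none of these restrictions, for potentials having a screened Coulomb tail. For $\mu>0$ put $Y_\mu(x)=e^{-\mu|x|}/|x|$, and let $\cX_\mu$ be the space of potentials
\begin{equation}\label{eq:class}
q=gY_\mu+v,\qquad g\in\RR,\qquad e^{\mu'|x|}v\in L^p(\RR^n)\ \text{ for some }\mu'>\mu,\ p>n-1 ,
\end{equation}
where $v$ is complex valued. The number $g=g(q)$ is a linear functional of $q$, which we call the strength of the tail. The amplitude of $q$ is defined for $k>0$ outside a discrete set, and identities between amplitudes are understood to hold where both sides are defined. Throughout, $n\ge2$, $\cI\subset(0,\infty)$ is a non-empty open interval, $U\subset\SP^{n-1}$ is a non-empty open set, and $u^1_\infty,u^2_\infty$ are the amplitudes of $q_1,q_2$.

\begin{theorem}[Backscattering]\label{teo:back}
Let $q_1,q_2\in\cX_\mu$ with $g(q_1)\neq0$. If
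\[
u^1_\infty(k,\theta,-\theta)=u^2_\infty(k,\theta,-\theta)\qquad\text{for }k\in\cI,\ \theta\in U,
\]
then $q_1=q_2$.
\end{theorem}

\begin{theorem}[One echo]\label{teo:echo}
Let $q_1,q_2\in\cX_\mu$ with $g(q_1)\neq0$, and fix $\theta\in\SP^{n-1}$. If $u^1_\infty(k,\theta,-\theta)=u^2_\infty(k,\theta,-\theta)$ for $k\in\cI$, then $q_1$ and $q_2$ have the same average over the group of orthogonal transformations that fix $\theta$.
\end{theorem}

\begin{theorem}[Fixed angle]\label{teo:fixed}
Let $q_1,q_2\in\cX_\mu$ with $g(q_1)\neq0$, and fix $\theta\in\SP^{n-1}$. If $u^1_\infty(k,\theta,\theta')=u^2_\infty(k,\theta,\theta')$ for $k\in\cI$ and $\theta'\in U$, then $q_1=q_2$.
\end{theorem}

By Theorem \ref{teo:back}, every potential of $\cX_\mu$ outside the hyperplane $g=0$ is determined in $\cX_\mu$ by its backscattering data. Since $\cX_{\tilde\mu}\subset\cX_\mu$ for $\tilde\mu>\mu$, neither the strength nor the range of the tail has to be known: the backscattering map is injective on the set of all potentials \eqref{eq:class} with $g\ne0$ and $\mu>0$. Bound states are allowed. The class contains every bounded, compactly supported potential to which a Yukawa term has been added, however weak and short ranged. It also contains the sums $\sum_j g_jY_{\mu_j}(x-x_j)$ with $x_1=0$, $g_1\in\RR\setminus\{0\}$ and $\mu_1<\mu_j$ for $j>1$.

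As far as we know, these are the first uniqueness theorems for either problem that hold on the complement of an explicit hyperplane, with no further condition on the two potentials. Theorem \ref{teo:echo} shows that one function of one variable determines an axially symmetric potential of this class. We stress that our method says nothing when $g(q_1)=g(q_2)=0$, so it does not settle the problem for compactly supported potentials.

The three theorems follow from two results about a single pair of directions. Let $A(k)$ be the operator on the sphere with kernel $u_\infty$, so that $\pair{A(k)\delta_\theta}{\delta_{\theta'}}=u_\infty(k,\theta,\theta')$, where $\pair{\cdot}{\cdot}$ is the bilinear pairing. Let $\Pi_l$ be the projection onto the spherical harmonics of degree $l$.

\begin{theorem}[Separation of partial waves]\label{teo:sep}
Let $q_1,q_2\in\cX_\mu$ with $g(q_1)=g(q_2)\ne0$, and fix $\theta,\theta'\in\SP^{n-1}$. If $u^1_\infty(k,\theta,\theta')=u^2_\infty(k,\theta,\theta')$ for $k\in\cI$, then for all $l,m\ge0$ and $k>0$
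\begin{equation}\label{eq:sep}
\pair{(A_1-A_2)(k)\Pi_l\delta_\theta}{\Pi_m\delta_{\theta'}}+\pair{(A_1-A_2)(k)\Pi_m\delta_\theta}{\Pi_l\delta_{\theta'}}=0 .
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:g}
Let $q_1,q_2\in\cX_\mu$ and $\theta\in\SP^{n-1}$. If $u^1_\infty(k,\theta,-\theta)=u^2_\infty(k,\theta,-\theta)$ for $k\in\cI$, then $g(q_1)=g(q_2)$.
\end{proposition}

The idea behind Theorem \ref{teo:sep} is the following. The tail gives the scattering matrix $S(k)$ a logarithmic branch point at $k=i\mu/2$. The coefficient of the logarithm is, up to a reflection and a scalar, an operator $P(k)=\sum_lP_l(k)\Pi_l$, where $P_l$ is a Legendre function. The difference $X=S_1-S_2$ has no branch point there. Suppose that the kernel of $X(k)$ vanishes at $(\theta,\theta')$. Since $S(k)^{-1}$ is given by $S(-k)$, we obtain a similar identity for $S_1^{-1}XS_2^{-1}$. Near the branch point $S^{-1}$ behaves like $P^{-1}$ divided by the logarithm, and we deduce that the kernel of $P^{-1}XP^{-1}$ vanishes at $(\theta,\theta')$ too. This step can be repeated, and the powers of $P$ distinguish the partial waves. The main difficulty is that singularities of $S^{-1}$ can accumulate at the branch point, so that the expansions involved need not converge.

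In section \ref{sec:direct} we describe the scattering matrix for complex $k$ and deduce Theorems \ref{teo:back}--\ref{teo:fixed} from Theorem \ref{teo:sep} and Proposition \ref{prop:g}. Section \ref{sec:quasi} contains two quasi-analyticity lemmas, which are applied to $S^{-1}$ in section \ref{sec:inverse}. Theorem \ref{teo:sep} is proved in section \ref{sec:sep} and Proposition \ref{prop:g} in section \ref{sec:g}. The facts about Legendre functions are collected in the appendix.

\section{The scattering matrix for complex wave numbers}\label{sec:direct}

Let $q=gY_\mu+v\in\cX_\mu$. By H\"older's inequality we may lower $p$ and $\mu'$. We therefore assume that $p<n$ and $\mu'<3\mu/2$, with the same values for both potentials when two are compared. Then $e^{\sigma|x|}q\in L^1\cap L^p$ for $\sigma<\mu$, and $e^{\sigma|x|}v\in L^1$ for $\sigma<\mu'$. We work in the connected sets
\[
\Omega=\{-\mu/4<\im k<\mu'/2\}\setminus i(-\infty,0],\qquad \Omega_0=\Omega\setminus i[\mu/2,\infty).
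\]
The letters $C,c$ denote positive constants that may change from line to line.

Let $R_0(k)=(-\Delta-k^2)^{-1}$ for $\im k>0$, and fix $s$ with $n/2<s\le\min(p,(n+1)/2)$. The uniform Sobolev inequality of \cite{KRS}, in the form given in \cite{Fr} which includes $n=2$, states that
\begin{equation}\label{eq:KRS}
\|\phi_1R_0(k)\phi_2\|_{L^2\to L^2}\le C|k|^{n/s-2}\|\phi_1\|_{L^{2s}}\|\phi_2\|_{L^{2s}} .
\end{equation}
Approximating $\phi_1,\phi_2$ by bounded functions of compact support, one sees that this operator is compact, holomorphic in $k$, and continuous up to $\RR\setminus\{0\}$. Put
\[
E(k)f(x)=\int_{\SP^{n-1}}e^{ik\omega\cdot x}f(\omega)\,d\omega,\qquad Jf(\omega)=f(-\omega),\qquad \gamma(k)=\tfrac i2(2\pi)^{1-n}k^{n-2}.
\]
Then $E(-k)=E(k)J$. If ${}^t$ denotes the transpose, Stone's formula reads
\begin{equation}\label{eq:stone}
R_0(k)-R_0(-k)=\gamma(k)E(k)E(-k)^t,\qquad k>0 .
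\end{equation}
When $e^{\sigma|x|}\phi_1$ and $e^{\sigma|x|}\phi_2$ lie in $L^2\cap L^{2s}$, it continues $\phi_1R_0(k)\phi_2$ across both half-lines to $\{\im k>-\sigma\}\setminus i(-\infty,0]$.

A family of operators is called finitely meromorphic if it is meromorphic with principal parts of finite rank. We shall use the meromorphic Fredholm theorem \cite{GS}: if $F$ is a finitely meromorphic family of compact operators on a connected set and $1+F$ is invertible at one point, then $(1+F)^{-1}$ is finitely meromorphic.

Write $q^{1/2}=q/|q|^{1/2}$ and $B(k)=q^{1/2}R_0(k)|q|^{1/2}$. By \eqref{eq:KRS}, $(1+B(k))^{-1}$ is finitely meromorphic in $\Omega$. The solution $u$ of the Lippmann--Schwinger equation $u=e^{ik\theta\cdot x}-R_0(k)qu$ satisfies $q^{1/2}u=(1+B)^{-1}q^{1/2}e^{ik\theta\cdot x}$. Hence the amplitude $u_\infty(k,\theta,\theta')=\int e^{-ik\theta'\cdot x}qu\,dx$ is the kernel of
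\begin{equation}\label{eq:A1}
A(k)=E(-k)^t\,|q|^{1/2}(1+B(k))^{-1}q^{1/2}\,E(k).
\end{equation}
To reach larger values of $\im k$ we factor $q=q_+q_-$, where $q_+=|q|^{1/2}e^{\mu|x|/4}$ and $q_-=q^{1/2}e^{-\mu|x|/4}$. The identity $(1+B)^{-1}=1-B+B(1+B)^{-1}B$ gives
\begin{equation}\label{eq:A2}
A(k)=E(-k)^t\big(gY_\mu+v-q_-G(k)q_-\big)E(k),
\end{equation}
where
\[
G=q_+R_0q_+-q_+R_0|q|^{1/2}(1+B)^{-1}q^{1/2}R_0q_+=q_+(-\Delta+q-k^2)^{-1}q_+ .
\]
The family $G$ is finitely meromorphic in $\Omega$, and $\|G(k)\|\to0$ as $k\to+\infty$. Since $G^t=G$, we have the reciprocity relation
\begin{equation}\label{eq:recip}
\pair{A(k)f}{Jh}=\pair{A(k)h}{Jf}.
\end{equation}

The scattering matrix is $S(k)=1-\gamma(k)A(k)$. To describe it, let $L=\sum_l l\,\Pi_l$, and let $\cP_\lambda,\cQ_\lambda$ be the Legendre functions of the first and second kind. For $k$ in the upper half of $\Omega_0$ we put
\[
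\lambda=l+\frac{n-3}2,\qquad \ep=-1-\frac{\mu^2}{4k^2},\qquad P_l=\cP_\lambda(1+2\ep),\qquad Q_l=\cQ_\lambda(1+2\ep).
\]
By Lemma \ref{lem:leg}(i) in the appendix, $P_l$ and $Q_l$ extend holomorphically to $\Omega_0$. We also write $\kappa=-ik$.

\begin{lemma}\label{lem:S}
\emph{(i)} In $\Omega_0$ we have $S=D+Z$, where
\begin{equation}\label{eq:D}
D=\sum_lD_l\Pi_l,\qquad D_l=1+e^{i\pi\lambda}\,g\,Q_l/\kappa ,
\end{equation}
and $Z$ is meromorphic in all of $\Omega$. Every point of $\Omega$ has a neighbourhood in which $Z=e^{-aL}Ke^{-aL}$, with $a>0$ and $K$ a finitely meromorphic family of bounded operators on $L^2(\SP^{n-1})$.

\emph{(ii)} For $k>0$ outside a discrete set, $S(k)^{-1}=1+\gamma(k)JA(-k)J$. The family $S^{-1}$ is finitely meromorphic in $\Omega_0$.
\end{lemma}

\begin{proof}
Define $D=1-\gamma gE(-k)^tY_\mu E(k)$ and $Z=S-D$. On the harmonics of degree $l$ and for $k>0$, $D$ is multiplication by
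\begin{equation}\label{eq:watson}
1-i\pi g\int_0^\infty e^{-\mu r}J_{\lambda+1/2}(kr)^2\,dr=1-\frac{ig}k\,\cQ_\lambda\Big(1+\frac{\mu^2}{2k^2}\Big),
\end{equation}
see \cite[\S13.22]{Wat}. By \eqref{eq:connect} this is \eqref{eq:D}.

Next let $|\im k|<\sigma<\mu'/2$. If $b>0$ is small, then $|e^{ik|x|t}|\le e^{\sigma|x|}$ for $t$ inside the ellipse with foci $\pm1$ and semi-axes $\cosh b,\sinh b$. By Bernstein's theorem, $e^{ik|x|t}$ differs on $[-1,1]$ from a polynomial of degree less than $l$ by at most $Ce^{-bl}e^{\sigma|x|}$. Harmonics of degree $l$ are orthogonal to such polynomials in $\omega\cdot x/|x|$, so
\[
|E(k)\Pi_lf(x)|\le Ce^{-bl}e^{\sigma|x|}\|f\|_{L^2},
\]
locally uniformly in $k$. As $e^{2\sigma|x|}v\in L^1$ and $e^{\sigma|x|}q_-\in L^2$, \eqref{eq:A2} gives the claim on $Z$ with $a=b/2$.

For (ii), put $A'=JA(-k)J$. It is given by \eqref{eq:A1} with $B(-k)$ in place of $B(k)$. The resolvent identity and \eqref{eq:stone} yield $A'-A=\gamma AA'=\gamma A'A$, so $1+\gamma A'$ is the inverse of $1-\gamma A$. The last assertion follows from the Fredholm theorem, because $D_l\to1$ locally uniformly in $\Omega_0$.
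\end{proof}

Since $Q_l$ decays exponentially in $l$, the kernel of $A(k)$ is real analytic in the two directions, and its matrix elements are meromorphic in $\Omega_0$. For two potentials we write $X=S_1-S_2$. By Lemma \ref{lem:S}(ii),
\begin{equation}\label{eq:flip}
X(-k)=(-1)^{n+1}J\big(S_1(k)^{-1}-S_2(k)^{-1}\big)J,\qquad k>0 .
\end{equation}

We now use the high energy limit. For $\alpha\in(-1,1)$ and $\phi\in C^\infty(\SP^{n-2})$, let $\delta_{\alpha,\phi}$ be the measure $\phi(\zeta)\,d\zeta$ on the parallel $\{(\sqrt{1-\alpha^2}\,\zeta,\alpha):\zeta\in\SP^{n-2}\}$ of $\SP^{n-1}$.

\begin{lemma}\label{lem:high}
Let $q_1,q_2\in\cX_\mu$ and $V=q_1-q_2$. If $\pair{X(k)\delta_{\alpha,1}}{J\delta_{\alpha',\phi}}=0$ for all $\alpha,\alpha'$ and all large $k$, then
\[
V_\phi(r,t):=\int_{\SP^{n-2}}V(r\zeta,t)\phi(\zeta)\,d\zeta=0\qquad\text{for a.e. }(r,t)\in\RR^2 .
\]
\end{lemma}

\begin{proof}
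Fix $\alpha\in(-1,1)$ and $\tau\in\RR$. Put $\alpha'=\tau/k-\alpha$, $\rho=k\sqrt{1-\alpha^2}$ and $\rho'=k\sqrt{1-\alpha'^2}$. As $k\to\infty$ we have $\rho'-\rho\to\eta:=\tau\alpha/\sqrt{1-\alpha^2}$. Consider the waves
\[
u=\rho^{(n-2)/2}E(k)\delta_{\alpha,1},\qquad u'=\rho'^{(n-2)/2}E(k)\delta_{\alpha',\phi}.
\]
At $x=(r\zeta,t)$ with $r>0$, stationary phase gives $|u|+|u'|\le Cr^{-(n-2)/2}$ and, with $\vartheta=(n-2)\pi/4$,
\[
u'=(2\pi/r)^{(n-2)/2}e^{ik\alpha't}\big(e^{i(\rho'r-\vartheta)}\phi(\zeta)+e^{-i(\rho'r-\vartheta)}\phi(-\zeta)+o(1)\big).
\]
The same formula holds for $u$ with $\alpha,\rho,1$ in place of $\alpha',\rho',\phi$.

Because $p>n-1$, the functions $r^{2-n}q_1$ and $r^{2-n}q_2$ are integrable in $\RR^n$. Hence $V_\phi\in L^1(\RR^2)$, and $q_-u$, $q_-u'$ are bounded in $L^2$ for both potentials. The hypothesis, \eqref{eq:A2} and $\|G(k)\|\to0$ give $\int Vuu'\,dx\to0$. On the other hand, by dominated convergence and the Riemann--Lebesgue lemma,
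\[
\int Vuu'\,dx\longrightarrow(2\pi)^{n-2}\int_{\RR^2}V_\phi(r,t)e^{i(\eta r+\tau t)}\,dr\,dt .
\]
The pairs $(\eta,\tau)$ obtained in this way are dense in $\RR^2$, so $V_\phi=0$.
\end{proof}

Granting Theorem \ref{teo:sep} and Proposition \ref{prop:g}, we can prove the main results. We call a measure zonal if it is invariant under the orthogonal maps that fix $\theta$. If $f$ is zonal, then $\Pi_lf$ is a multiple of $\Pi_l\delta_\theta$.

\begin{proof}[Proof of Theorem \ref{teo:echo}]
We may take $\theta=e_n$. By Proposition \ref{prop:g}, Theorem \ref{teo:sep} applies with $\theta'=-\theta$. By \eqref{eq:recip} the two terms of \eqref{eq:sep} are equal, so both vanish. Thus $\pair{X(k)f}{h}=0$ for all zonal $f,h$. Now apply Lemma \ref{lem:high} with $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:back}]
Let $V=q_1-q_2$, $\chi\in C_c(0,\infty)$ and $W(\omega)=\int V(r\omega)\chi(r)\,dr$. By Theorem \ref{teo:echo}, $\Pi_lW(\theta)=\pair{W}{\Pi_l\delta_\theta}=0$ for $\theta\in U$. A spherical harmonic that vanishes on an open set is zero. Hence $W=0$ for every $\chi$, and $V=0$.
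\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:fixed}]
Again take $\theta=e_n$. By analyticity the hypothesis holds for all $\theta'$, so the strengths agree by Proposition \ref{prop:g}. Theorem \ref{teo:sep} gives
\[
\Pi_mX\Pi_l\delta_\theta+\Pi_lX\Pi_m\delta_\theta=0 .
\]
The two terms are orthogonal if $l\ne m$ and equal if $l=m$. Therefore $Xf=0$ for every zonal $f$, and Lemma \ref{lem:high} applies to all $\phi$.
\end{proof}

Let us compare with earlier work. Eskin and Ralston \cite{ER1,ER2} showed that the backscattering map is a local isomorphism on an open dense set, and Stefanov \cite{St2} proved generic uniqueness for backscattering and fixed angle data. Small potentials are also treated in \cite{MU,BM}, and ordered pairs $q_1\ge q_2$ in \cite{St1}. Rakesh and Uhlmann \cite{RU} proved uniqueness in $\RR^3$ when $q_1-q_2$ has controlled angular derivatives. For fixed angle data, Rakesh and Salo \cite{RS1,RS2} obtained uniqueness from two opposite incident directions, and from one direction under a symmetry or control assumption. The papers \cite{RU,RS1} also explain the gaps in earlier claims of general uniqueness for compactly supported potentials.

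The left-hand cut of Yukawa scattering, and its interplay with the inversion formula for $S$, are classical, see \cite{AR}. Martin \cite{Ma} recovered a radial superposition of exponentials from the cut of the $s$-wave amplitude, and Martin and Targonski \cite{MT} recovered a radial superposition of Yukawa potentials from the amplitude at one energy. In those works the whole potential is radial and analytic, and it is read off from the cut. Here the cut serves to probe an arbitrary non-radial term. The fixed energy theorems for exponentially decreasing potentials \cite{No,UV} need all pairs of directions.

\section{Two quasi-analyticity lemmas}\label{sec:quasi}

We shall meet series whose terms are holomorphic in shrinking neighbourhoods of the origin. The next two lemmas replace the identity theorem for them. They are variants of the classical results on Borel series and of Watson's uniqueness theorem, for which we refer to \cite{Ca}. For a constant $c_0>0$ we put
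\[
r_N=c_0(N+1)^{-2},\qquad \DD_N=\{(\ep,w)\in\CC^2:|\ep|\le r_N,\ |w|\le c_0(N+1)^{-1/2}\}.
\]
For $0<\ep<1$ we write $w(\ep)=2/\log(1/\ep)$. We will use that
\begin{equation}\label{eq:moment}
\sum_{N\ge0}e^{-aN}(N+1)^y\le C_a\big(C_a(y+1)\big)^y,\qquad a>0,\ y\ge0 .
\end{equation}

\begin{lemma}\label{lem:two}
For $N\ge0$ let $t_N=\sum t_{N,rs}\ep^rw^s$ be holomorphic near $\DD_N$, with $|t_N|\le Ce^{-aN}$ on $\DD_N$. Put $c_{rs}=\sum_Nt_{N,rs}$. Let $\Gamma\subset(0,1)$ accumulate at $0$, and let $\tilde t_N:\Gamma\to\CC$ satisfy $|\tilde t_N|\le Ce^{-aN}$ and
\[
\tilde t_N(\ep)=t_N(\ep,w(\ep))\qquad\text{whenever }(\ep,w(\ep))\in\DD_N .
\]
Suppose that not all $c_{rs}$ vanish, and let $(r,s)$ be the first pair in lexicographic order with $c_{rs}\neq0$. Then
\[
\sum_N\tilde t_N(\ep)=(c_{rs}+o(1))\,\ep^rw(\ep)^s\qquad\text{as }\ep\to0\text{ in }\Gamma .
\]
\end{lemma}

\begin{proof}
Write $w=w(\ep)$, $\alpha_N=2\ep/r_N$ and $\beta_N=2w(N+1)^{1/2}/c_0$. For integers $I,H\ge1$ we have
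\begin{equation}\label{eq:taylor}
\Big|\tilde t_N(\ep)-\sum_{r'<I,\ s'<H}t_{N,r's'}\ep^{r'}w^{s'}\Big|\le Ce^{-aN}\big(\alpha_N^I+\beta_N^H+\alpha_N^I\beta_N^H\big),
\end{equation}
with $C$ independent of $I,H,N$. Indeed, if $\alpha_N,\beta_N\le1$, this is Cauchy's bound for the remainder. Otherwise the bracket is at least $\max(1,\alpha_N)^I\max(1,\beta_N)^H$, and each of the two terms on the left satisfies the bound separately.

We sum over $N$ using \eqref{eq:moment}. There is a constant $C_1$ such that $|c_{r's'}|\le C(r')(C_1\sqrt{s'+1})^{s'}$ and
\[
\Big|\sum_N\tilde t_N(\ep)-\sum_{r'<I,\ s'<H}c_{r's'}\ep^{r'}w^{s'}\Big|\le C(I)\Big(\ep^I+(C_1\sqrt H\,w)^H\Big).
\]
Take $I=r+1$ and $H=\lfloor(eC_1w)^{-2}\rfloor$. Then $H\ge c\log^2(1/\ep)$ for small $\ep$, so the right-hand side is $O(\ep^{r+1})$. In the finite sum only the terms with $r'=r$ and $s'\ge s$ remain. For $s<s'<H$ we have $C_1\sqrt{s'+1}\,w\le1/e$, whence
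\[
|c_{rs'}|w^{s'}\le C\big(C_1\sqrt{s'+1}\,w\big)^{s+1}e^{-(s'-s-1)} .
\]
These terms add up to $O(w^{s+1})$, and the lemma follows.
\end{proof}

Let $\varrho(\ep)$ be the distance from $\ep$ to $(-\infty,0]$. For $0<\delta<1$ let $\mathbb U_\delta=\{|\ep|<\delta\}\setminus(-\infty,0]$.

\begin{lemma}\label{lem:one}
For $N\ge0$ let $t_N(\ep)$ be holomorphic in $\mathbb U_\delta$ and near $\{|\ep|\le r_N\}$. Assume that, for some $b\ge0$,
\[
|t_N|\le Ce^{-aN}\ \text{ for }|\ep|\le r_N,\qquad |t_N|\le Ce^{-aN}\varrho^{-b}\ \text{ in }\mathbb U_\delta .
\]
If $\sum_Nt_N^{(r)}(0)=0$ for all $r\ge0$, then $\sum_Nt_N=0$ in $\mathbb U_\delta$.
\end{lemma}

\begin{proof}
As in \eqref{eq:taylor}, $t_N$ differs in $\mathbb U_\delta$ from its Taylor polynomial of degree $I-1$ by at most $Ce^{-aN}\varrho^{-b}(2|\ep|/r_N)^I$. These polynomials add up to zero. By \eqref{eq:moment}, $t=\sum_N t_N$ satisfies $|t|\le C\varrho^{-b}(CI^2|\ep|)^I$ for all $I\ge1$. Optimizing in $I$ gives
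\[
|t(\ep)|\le C\varrho(\ep)^{-b}\exp(-c|\ep|^{-1/2}).
\]
If $R$ is large and $\re z\ge R$, then $z^{-2}\in\mathbb U_\delta$ and $\varrho(z^{-2})\ge|z|^{-3}$. So $t(z^{-2})$ is holomorphic and $O(e^{-c|z|})$ in this half-plane. A bounded holomorphic function in a half-plane whose logarithmic integral on the boundary is $-\infty$ vanishes identically. Hence $t=0$.
\end{proof}

\section{The inverse of the scattering matrix near the branch point}\label{sec:inverse}

With the notation of Lemma \ref{lem:S}(i), put $M=e^{-2aL}D^{-1}$. At points where $D$ is invertible and $K$ is finite, $S$ is invertible if and only if $1+KM$ is, and then
\begin{equation}\label{eq:wood}
S^{-1}=D^{-1}-D^{-1}e^{-aL}\,T\,e^{-aL}D^{-1},\qquad T=(1+KM)^{-1}K .
\end{equation}
In particular $S^{-1}-D^{-1}$ is smoothing, and its matrix elements between distributions are meromorphic in $\Omega_0$.

From now on $a$ and $K$ refer to a neighbourhood of the branch point $i\mu/2\in\Omega$. We use $\ep$ as a coordinate there. The branch point is $\ep=0$, the nearby points of $\Omega_0$ form a slit disc $\mathbb U_\delta$, and $\kappa=\mu/(2\sqrt{1+\ep})$. The family $K$ may have a pole at $\ep=0$ if $-\mu^2/4$ is an eigenvalue. To remove it, we regard $T=T(\ep,M)$ as a function of $\ep$ and of an arbitrary bounded operator $M$.

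\begin{lemma}\label{lem:det}
There are $\delta>0$, an integer $b\ge0$ and a scalar function $d(\ep,M)$ with the following properties. Both $d$ and $dT$ extend to bounded holomorphic functions on $\{|\ep|<\delta,\ \|M\|<\delta\}$, and $d(\ep,0)=\ep^b$. For $\ep\ne0$, the operator $1+KM$ is invertible exactly when $d\ne0$.
\end{lemma}

\begin{proof}
Write $K=K^\circ+\ep^{-m}K'$, where $K^\circ$ and $K'$ are holomorphic and the range of $K'$ lies in a fixed space $\mathcal E$ of finite dimension. For small $M$ put $W=K'M(1+K^\circ M)^{-1}$. Then
\[
1+KM=(1+\ep^{-m}W)(1+K^\circ M),\qquad (1+\ep^{-m}W)^{-1}=1-(\ep^m+W|_{\mathcal E})^{-1}W .
\]
By Cramer's rule we can take $d=\ep^m\det(\ep^m+W|_{\mathcal E})$.
\end{proof}

Assume in the rest of this section that $g\neq0$. Let $\widetilde P_l$ be the function defined in \eqref{eq:Ptilde}, which satisfies $\widetilde P_l(k)=P_l(-k)$ for $k>0$. Put $\widetilde P=\sum_l\widetilde P_l\Pi_l$. Given an integer $j\ge0$ and two directions $\theta,\theta'$, we set
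\begin{equation}\label{eq:fh}
f=e^{-aL}D^{-1}\widetilde P^{-j}J\delta_\theta,\qquad h=e^{-aL}D^{-1}\widetilde P^{-j}J\delta_{\theta'} .
\end{equation}
We denote by $M_N,f_N,h_N$ the parts of $M,f,h$ with degrees $l\le N$.

By Lemma \ref{lem:leg}(ii), $Q_l=P_l\,(1/w-\eta_l)$ for $0<\ep\le r_l$ and $w=w(\ep)$. We now treat $w$ as an independent variable, that is, we write
\begin{equation}\label{eq:Dw}
\frac1{D_l}=\frac{w}{w+e^{i\pi\lambda}g\kappa^{-1}P_l(1-w\eta_l)},\qquad
\frac1{\widetilde P_l}=\frac{w}{P_l\big(\frac{4i}\pi(1-w\eta_l)-w\big)}\quad(n\text{ even}).
\end{equation}
For odd $n$, $\widetilde P_l=P_l$. If $c_0$ is small, these functions are holomorphic near $\DD_l$, and
\begin{equation}\label{eq:Dbound}
|1/D_l|\le C|w|\le1,\qquad |1/\widetilde P_l|\le C\qquad\text{on }\DD_l .
\end{equation}
So $M_N,f_N,h_N$ become holomorphic functions near $\DD_N$, and $M_N=0$ at $w=0$. The factor $(-1)^l$ coming from $J$ cancels the dependence of $e^{i\pi\lambda}$ on $l$. Therefore
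\begin{equation}\label{eq:lead}
f_N=c_j\,\kappa\,w^{\iota}\sum_{l\le N}e^{-al}P_l^{-j-1}\Pi_l\delta_\theta+O(w^{\iota+1}),
\end{equation}
and likewise for $h_N$. Here $c_j\ne0$ is a constant, $\iota=1$ for odd $n$, and $\iota=j+1$ for even $n$.

To stay away from the zeros of the $D_l$ we use the set
\[
\Gamma=\{0<\ep<\ep_0:\ |D_l|\ge e^{-al/4}\text{ for all }l\ge0\}.
\]

\begin{lemma}\label{lem:gamma}
The set $\Gamma$ accumulates at $0$. Let $\cF(\ep,M,f,h)$ be a scalar function which is holomorphic for $|\ep|<\delta$, $\|M\|<\delta$ and $f,h\in L^2$, and bounded when $f,h$ are bounded. If $c_0$ and $\ep_0$ are small, then the increments
\[
t_N=\cF(\ep,M_N,f_N,h_N)-\cF(\ep,M_{N-1},f_{N-1},h_{N-1}),\qquad t_0=\cF(\ep,M_0,f_0,h_0),
\]
regarded as functions on $\DD_N$ and on $\Gamma$, satisfy the hypotheses of Lemma \ref{lem:two} with $a/2$ in place of $a$. Their sum on $\Gamma$ is $\cF(\ep,M,f,h)$.
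\end{lemma}

\begin{proof}
For $\ep>0$ put $F_l=Q_l/\kappa>0$, so that $|D_l|\ge\big|1-|g|F_l\big|$. By Lemma \ref{lem:leg}(iv), $\kappa\,\partial_\kappa F_l\ge F_l$ for $l\ge1$. Hence, for large $l$, the set of $\ep\in(0,\ep_0)$ where $|D_l|<e^{-al/4}$ has measure at most $Ce^{-al/4}$. If $0<\ep\le e^{-C\sqrt N}$ and $N$ is large, then $(\ep,w(\ep))\in\DD_N$, and \eqref{eq:Dbound} gives $|D_l|\ge1$ for $l\le N$. The degrees $l>N$ remove from this interval a set of measure at most $Ce^{-aN/4}$. Thus it meets $\Gamma$ for every large $N$.

On $\Gamma$ the numbers $P_l\ge1/2$ and $Q_l$ are real, so $|\widetilde P_l|\ge1/2$. Also $\|\Pi_l\delta_\theta\|_{L^2}\le C(l+1)^{(n-2)/2}$. Together with \eqref{eq:Dbound} and the definition of $\Gamma$, this gives
\[
\|M_N-M_{N-1}\|+\|f_N-f_{N-1}\|+\|h_N-h_{N-1}\|\le Ce^{-aN/2}
\]
on $\DD_N$ and on $\Gamma$. We have $\|M_N\|\le\delta/2$ on $\DD_N$ if $c_0$ is small. The same holds on $\Gamma$ if $\ep_0$ is small, because each $1/D_l$ tends to zero with $\ep$. By Cauchy's estimates $\cF$ is Lipschitz on the relevant set, and the lemma follows.
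\end{proof}

\section{Separation of the partial waves}\label{sec:sep}

In this section $g(q_1)=g(q_2)\neq0$. The two potentials then have the same $D$, and $X=Z_1-Z_2$ is meromorphic in $\Omega$. We take the same $a$ and $\delta$ for both, and define
\[
x_{lm}(k)=\pair{X(k)\Pi_l\delta_\theta}{\Pi_m\delta_{\theta'}},\qquad \Psi_j(k)=\sum_{l,m\ge0}\frac{x_{lm}(k)}{(P_l(k)P_m(k))^{j}} .
\]
By Lemmas \ref{lem:S}(i) and \ref{lem:leg}(i), each $\Psi_j$ is meromorphic in $\Omega_0$. The next proposition is the central step of the paper.

\begin{proposition}\label{prop:step}
If $\Psi_j=0$ in $\Omega_0$, then $\Psi_{j+1}=0$ in $\Omega_0$.
\end{proposition}

\begin{proof}
For $k>0$ we have $\Psi_j(-k)=0$. By \eqref{eq:flip} and $P_l(-k)=\widetilde P_l(k)$, this says that
\[
\Phi(k):=\pair{(S_1^{-1}-S_2^{-1})\widetilde P^{-j}J\delta_\theta}{\widetilde P^{-j}J\delta_{\theta'}}
\]
vanishes for $k>0$. By \eqref{eq:wood} and Lemma \ref{lem:leg}(i), $\Phi$ is meromorphic in $\Omega_0$. Therefore it vanishes identically.

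Near the branch point, \eqref{eq:wood} gives $\Phi=-\pair{(T_1-T_2)f}{h}$ with $f,h$ as in \eqref{eq:fh}. Consider
\[
\cF(\ep,M,f,h)=d_1(\ep,M)\,d_2(\ep,M)\,\pair{(T_1(\ep,M)-T_2(\ep,M))f}{h},
\]
where $d_1,d_2$ are given by Lemma \ref{lem:det}. This function satisfies the assumptions of Lemma \ref{lem:gamma}. In a complex neighbourhood of any point of $\Gamma$, the actual $M,f,h$ are holomorphic functions of $\ep$ and $\|M\|<\delta$. There $\cF=-d_1d_2\Phi=0$ off a discrete set. By continuity, $\cF(\ep,M,f,h)=0$ on $\Gamma$. Lemmas \ref{lem:gamma} and \ref{lem:two} now show that
\begin{equation}\label{eq:formal}
\sum_Nt_{N,rs}=0\qquad\text{for all }r,s\ge0 .
\end{equation}

We compute the coefficient of $w^{2\iota}$ in $t_N$. At $w=0$ we have $M_N=0$. Moreover $T_1(\ep,0)-T_2(\ep,0)=K_1-K_2$ and $d_1d_2=\ep^b$ at $M=0$, where $b=b_1+b_2$. Since $X=e^{-aL}(K_1-K_2)e^{-aL}$, \eqref{eq:lead} shows that this coefficient is
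\[
\tau_N(\ep)=c_j^2\,\kappa^2\ep^b\sum_{\max(l,m)=N}\frac{x_{lm}}{(P_lP_m)^{j+1}} .
\]
By \eqref{eq:formal}, $\sum_N\tau_N^{(r)}(0)=0$ for all $r$.

After decreasing $\delta$, the functions $\ep^bx_{lm}$ are holomorphic for $|\ep|<\delta$ and bounded there by $Ce^{-3a(l+m)/4}$. By Lemma \ref{lem:leg}(ii) and (iii),
\[
|\tau_N|\le Ce^{-aN/2}\ \text{ for }|\ep|\le r_N,\qquad |\tau_N|\le Ce^{-aN/2}\varrho^{-2j-2}\ \text{ in }\mathbb U_\delta .
\]
Lemma \ref{lem:one} yields $\sum_N\tau_N=0$ in $\mathbb U_\delta$. So $\Psi_{j+1}$ vanishes on an open subset of $\Omega_0$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sep}]
The hypothesis says that $\Psi_0=0$ on $\cI$, hence in $\Omega_0$. By Proposition \ref{prop:step}, $\Psi_j=0$ for all $j\ge0$.

Let $\Lambda_l=\lambda(\lambda+1)$, which is strictly increasing in $l$. By Lemma \ref{lem:leg}(ii), the Taylor series of $P_lP_m$ at $\ep=0$ determines $\Lambda_l+\Lambda_m$ and $\Lambda_l^2+\Lambda_m^2$. So it determines the unordered pair $\{l,m\}$. Consequently, for all but countably many $\ep>0$, $X$ has no pole at $\ep$ and the numbers $P_lP_m$ with $l\le m$ are distinct.

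Fix such an $\ep$. The numbers $P_lP_m$ are positive and tend to infinity, and $\sum|x_{lm}|<\infty$. If some $x_{lm}+x_{ml}$ were not zero, choose the pair with this property for which $P_lP_m$ is smallest. Then $(P_lP_m)^j\Psi_j$ would have a non-zero limit as $j\to\infty$, which is impossible. Thus $x_{lm}+x_{ml}=0$ at these points, and by analytic continuation in all of $\Omega$. Since $X=-\gamma(A_1-A_2)$, this is \eqref{eq:sep}.
\end{proof}

\section{Recovery of the strength of the tail}\label{sec:g}

The Born term of the tail has a singularity at $i\mu/2$ in the backward direction. In odd dimensions it is a pole, and it could be confused with a bound state. We will instead read the strength from the poles of $S^{-1}$ that accumulate at this point.

\begin{proof}[Proof of Proposition \ref{prop:g}]
Write $g_\nu=g(q_\nu)$, $\nu=1,2$. We have $\widehat{Y_\mu}(\xi)=C(\mu^2+|\xi|^2)^{-(n-1)/2}$. By Lemma \ref{lem:S}(i), the hypothesis implies that $(g_1-g_2)(\mu^2+4k^2)^{-(n-1)/2}$ is meromorphic at $i\mu/2$. If $n$ is even, this forces $g_1=g_2$.

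Let $n$ be odd, and suppose that $g_1\ne g_2$ and $|g_1|\ge|g_2|$. By \eqref{eq:flip}, the functions $\Phi_\nu=\pair{(S_\nu^{-1}-1)\delta_{-\theta}}{\delta_\theta}$ coincide in $\Omega_0$. By \eqref{eq:wood},
\begin{equation}\label{eq:Phi}
\Phi_\nu=\sum_mz_m\Big(\frac1{D_{\nu,m}}-1\Big)-\pair{T_\nu f_\nu}{h_\nu},\qquad z_m=\pair{\Pi_m\delta_{-\theta}}{\delta_\theta}.
\end{equation}
Here $c\le|z_m|\le C(m+1)^{n-2}$, and $f_\nu,h_\nu$ are given by \eqref{eq:fh} with $j=0$ and $\theta'=-\theta$. We will find points at which $\Phi_1$ is much larger than $\Phi_2$.

For $0<\kappa<\mu/2$ we have $D_{\nu,l}=1+(-1)^\lambda g_\nu F_l$, where $F_l=Q_l/\kappa$ increases from $0$ to $\infty$. Let $\mathcal L_\nu$ be the set of $l$ with $(-1)^\lambda g_\nu<0$. It is a parity class if $g_\nu\neq0$. For large $l\in\mathcal L_1$ define $\kappa_l$ by
\[
D_{1,l}(\kappa_l)=e^{-al/8},
\]
and let $\ep_l$ be the corresponding value of $\ep$. Then $\ep_l\to0$, and $Q_l$ is comparable to $1$ at $\ep_l$. Lemma \ref{lem:leg}(ii) and (v) give $l^{-C}\le\ep_l\le Cl^{-2}$. By (v) again, at $\kappa_l$ we have
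\begin{equation}\label{eq:gap}
|F_m-F_l|\ge l^{-C},\qquad |D_{1,m}|\ge\big|1-|g_1|F_m\big|\ge l^{-C}\qquad\text{for all }m\ne l .
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{If $C_2$ is large, there are infinitely many $l\in\mathcal L_1$ such that $|D_{2,m}(\kappa_l)|\ge l^{-C_2}$ for all $m$.}
\medskip

This is clear if $g_2=0$. If $g_2=-g_1$, it follows from \eqref{eq:gap} and $D_{2,l}\ge1$. Let $0<|g_2|<|g_1|$, and suppose that for each large $l\in\mathcal L_1$ there is $m(l)$ with $|D_{2,m(l)}(\kappa_l)|<l^{-C_2}$. Then $m(l)\in\mathcal L_2$, and
\[
F_{m(l)}(\kappa_l)-F_l(\kappa_l)\longrightarrow|g_2|^{-1}-|g_1|^{-1}>0 .
\]
Since $0<Q_m-Q_{m+1}\le C/(m+1)$, it follows that $m(l)\le(1-c)l$. As $\mathcal L_1$ and $\mathcal L_2$ have the same density, there are arbitrarily large $l<l'$ with $m(l)=m(l')=m$. The values of $F_m$ at $\kappa_l$ and $\kappa_{l'}$ differ by $O(l^{-C_2})$. From $\kappa\,\partial_\kappa F_m\ge F_m$ we get $|\kappa_l-\kappa_{l'}|\le Cl^{-C_2}$. On the other hand, \eqref{eq:gap} gives
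\[
F_{l'}(\kappa_{l'})\ge F_l(\kappa_l)\ge F_{l'}(\kappa_l)+l^{-C},
\]
while $\partial_\kappa F_{l'}\le l^C$ for $\ep\ge\ep_l/2$ by Lemma \ref{lem:leg}(v). The exponents $C$ do not depend on $C_2$. This is a contradiction if $C_2$ is large, and the claim is proved.

Let $l\to\infty$ along the indices of the claim. Suppose first that $g_\nu\neq0$. Then $\ep_l$ lies in the set $\Gamma$ associated with $q_\nu$. Indeed, for $m\le c\log^2l$ we have $(\ep_l,w(\ep_l))\in\DD_m$, and \eqref{eq:Dbound} applies. For larger $m$, $e^{-am/4}$ is smaller than any fixed power of $1/l$, and we use \eqref{eq:gap}, the claim, and the definition of $\kappa_l$.

Apply Lemmas \ref{lem:gamma} and \ref{lem:two} to $\cF=d_\nu$. Its coefficients $c_{rs}$ are not all zero, because $d_\nu(\ep,0)=\ep^{b_\nu}$. Hence $|d_\nu|\ge l^{-C}$ at $\ep_l$. Since $d_\nu T_\nu$, $f_\nu$ and $h_\nu$ are bounded, the last term of \eqref{eq:Phi} is $O(l^C)$. If $g_2=0$, then $\Phi_2$ is meromorphic at $\ep=0$, so it is $O(l^C)$ as well.

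Finally $|1/D_{\nu,m}-1|=|g_\nu|F_m/|D_{\nu,m}|$, and $\sum_m|z_m|F_m\le l^C$ at $\ep_l$ by Lemma \ref{lem:leg}(v). By \eqref{eq:gap} and the claim, the sums in \eqref{eq:Phi} are $O(l^C)$ apart from the single term $\nu=1$, $m=l$. That term has modulus at least $ce^{al/8}$. This contradicts $\Phi_1=\Phi_2$.
\end{proof}

\section{Further remarks}

The proof of Theorem \ref{teo:back} only needs that $U$ is not contained in the zero set of a non-zero spherical harmonic, so countably many directions suffice. The interval $\cI$ can be replaced by any set with an accumulation point in $(0,\infty)$ at which both amplitudes are defined. We used that $g$ is real only in section \ref{sec:g}, for odd $n$.

The argument rests on analytic continuation and gives no stability estimate. In particular we cannot let $g\to0$ and reach compactly supported potentials, for which the branch point is absent. The rotation invariance of the leading term is also essential in our proof, since it makes $P$ diagonal. It would be interesting to treat tails of the form $g(x/|x|)Y_\mu(x)$, which arise from several centres with the same screening length.

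\appendix
\section{Some technical results}

The formulas for Legendre functions used below can be found in \cite[Chapter III]{Er}. Recall that $\lambda=l+(n-3)/2$, $\Lambda_l=\lambda(\lambda+1)$ and $r_l=c_0(l+1)^{-2}$.

\begin{lemma}\label{lem:leg}
If $c_0$ and $\delta$ are small, the following statements hold.

\emph{(i)} $P_l$ and $Q_l$ extend holomorphically to $\Omega_0$. As $l\to\infty$, $|P_l|\to\infty$ and $Q_l\to0$ exponentially fast on compact subsets. For $k>0$ we have $P_l(-k)=\widetilde P_l(k)$, where
\begin{equation}\label{eq:Ptilde}
\widetilde P_l=P_l\quad(n\text{ odd}),\qquad \widetilde P_l=-P_l+\tfrac{4i}\pi Q_l\quad(n\text{ even}).
\end{equation}

\emph{(ii)} $P_l$ is holomorphic for $|\ep|<1$, and $\log P_l=\Lambda_l\ep-(\Lambda_l^2/4+\Lambda_l/2)\ep^2+O(\ep^3)$. For $|\ep|\le r_l$ we have $|P_l-1|\le1/2$ and
\[
Q_l=P_l\,\big(\tfrac12\log(1/\ep)-\eta_l(\ep)\big),
\]
where $\eta_l$ is holomorphic and $|\eta_l|\le C\log(l+2)$.

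\emph{(iii)} $|P_l|\ge c\,\varrho(\ep)/(l+1)$ in $\mathbb U_\delta$.

\emph{(iv)} For $0<\kappa<\mu/2$, $P_l$ and $F_l=Q_l/\kappa$ are positive, $P_l\ge1$ if $\lambda\ge0$, and $\kappa\,\partial_\kappa F_l\ge(2l+n-2)F_l$.

\emph{(v)} Let $n$ be odd and $1+2\ep=\cosh\xi$ with $\xi>0$. Then
\[
Q_{l+1}\le e^{-\xi}Q_l,\qquad Q_l-Q_{l+1}\le\frac C{l+1},\qquad Q_l\le\frac C{\sqrt{(l+1)\xi}},\qquad |\partial_\ep Q_l|\le\frac C{\ep^2}.
\]
\end{lemma}

\begin{proof}
(i) Put $x=1+\mu^2/(2k^2)=-(1+2\ep)$. For $\pm\re k>0$ we have $x\notin(-\infty,1]$, and the connection formulas give
\begin{equation}\label{eq:connect}
P_l=e^{\pm i\pi\lambda}\cP_\lambda(x)-\tfrac2\pi\sin(\pi\lambda)\,\cQ_\lambda(x),\qquad Q_l=-e^{\mp i\pi\lambda}\cQ_\lambda(x).
\end{equation}
This provides the extension and \eqref{eq:Ptilde}. The growth and decay follow from the asymptotics
\[
\cP_\lambda(\cosh\xi)\sim\frac{e^{(\lambda+1/2)\xi}}{\sqrt{2\pi\lambda\sinh\xi}},\qquad
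\cQ_\lambda(\cosh\xi)\sim\frac{\pi\,e^{-(\lambda+1/2)\xi}}{\sqrt{2\pi\lambda\sinh\xi}},
\]
which hold locally uniformly for $\re\xi>0$, $|\im\xi|<\pi$.

(ii) Legendre's equation reads $(\ep(1+\ep)P_l')'=\Lambda_lP_l$, with $P_l(0)=1$. The Taylor coefficients $p_m$ of $P_l$ thus satisfy $(m+1)^2p_{m+1}=(\Lambda_l-m(m+1))p_m$. This gives the expansion of $\log P_l$. It also gives $|p_m|\le(|\Lambda_l|+1)^m$, and so $|P_l-1|\le C(l+1)^2|\ep|$ for $|\ep|\le r_l$. The Wronskian relation is $(Q_l/P_l)'=-1/(2\ep(1+\ep)P_l^2)$. As $\ep\to0$ we have $Q_l=\frac12\log(1/\ep)-\psi(\lambda+1)+\psi(1)+o(1)$, where $\psi$ is the digamma function. Hence
\[
\eta_l(\ep)=\psi(\lambda+1)-\psi(1)+\int_0^\ep\Big(\frac1{(1+t)P_l(t)^2}-1\Big)\frac{dt}{2t},
\]
and the integral is bounded for $|\ep|\le r_l$.

(iii) We have $\Lambda_l\le0$ only for $l=0$, and then the bound follows from (ii). Let $\Lambda=\Lambda_l>0$, and put $u(t)=P_l(t\ep)$ for $0\le t\le1$. Then $(t(1+t\ep)u')'=\Lambda\ep u$. Integrating this equation against $1$ and against $\bar u$ gives
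\[
\Lambda\ep\,\overline{u(1)}\int_0^1u=\int_0^1t|u'|^2+\ep\int_0^1\big(t^2|u'|^2+\Lambda|u|^2\big).
\]
The right-hand side has modulus at least $\varrho(\ep)\Lambda\|u\|_{L^2}^2$. Therefore $|u(1)|\ge\varrho(\ep)\|u\|_{L^2}$. By (ii), $|u|\ge1/2$ on $[0,r_l]$, so $\|u\|_{L^2}\ge c/(l+1)$.

(iv) The claims on $P_l$ follow from Laplace's integral $\cP_\lambda(\cosh\xi)=\frac1\pi\int_0^\pi(\cosh\xi+\sinh\xi\cos t)^\lambda dt$ and, for $\lambda\ge0$, from the differential equation. Continuing \eqref{eq:watson} to $k=i\kappa$ gives $F_l=\pi\int_0^\infty e^{-\mu r}I_{\lambda+1/2}(\kappa r)^2dr$. This is $\kappa^{2l+n-2}$ times a power series in $\kappa^2$ with positive coefficients.

(v) We use
\[
Q_l=\int_\xi^\infty\frac{e^{-(\lambda+1/2)t}}{\sqrt{2\cosh t-2\cosh\xi}}\,dt,\qquad 2\cosh t-2\cosh\xi\ge t^2-\xi^2\ge2\xi(t-\xi).
\]
The first and third bounds are immediate. For the second, use $1-e^{-t}\le t$ and substitute $s=\sqrt{t^2-\xi^2}$. This bounds $Q_l-Q_{l+1}$ by $\int_0^\infty e^{-(\lambda+1/2)s}ds$. The last bound follows from Neumann's formula $\cQ_\lambda(y)=\frac12\int_{-1}^1\cP_\lambda(t)(y-t)^{-1}dt$, valid for integer $\lambda$, since $|\cP_\lambda|\le1$ on $[-1,1]$.
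\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V. de Alfaro and T. Regge, \emph{Potential Scattering}, North-Holland, 1965.

\bibitem{BM} I. Belti\c t\u a and A. Melin, Local smoothing for the backscattering transform, \emph{Comm. Partial Differential Equations} 34 (2009), 233--256.

\bibitem{Ca} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, 1926.

\bibitem{Er} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Higher Transcendental Functions}, vol. I, McGraw-Hill, 1953.

\bibitem{ER1} G. Eskin and J. Ralston, The inverse backscattering problem in three dimensions, \emph{Comm. Math. Phys.} 124 (1989), 169--215.

\bibitem{ER2} G. Eskin and J. Ralston, Inverse backscattering, \emph{J. Anal. Math.} 58 (1992), 177--190.

\bibitem{Fr} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, \emph{Bull. Lond. Math. Soc.} 43 (2011), 745--750.

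\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR-Sb.} 13 (1971), 603--625.

\bibitem{GU} A. Greenleaf and G. Uhlmann, Recovering singularities of a potential from singularities of scattering data, \emph{Comm. Math. Phys.} 157 (1993), 549--572.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.

\bibitem{Ma} A. Martin, $S$-matrix, left-hand cut discontinuity and potential, \emph{Nuovo Cimento} 19 (1961), doi:10.1007/BF02731401.

\bibitem{MT} A. Martin and Gy. Targonski, On the uniqueness of a potential fitting a scattering amplitude at a given energy, \emph{Nuovo Cimento} 20 (1961), doi:10.1007/BF02732527.

\bibitem{MU} R. Melrose and G. Uhlmann, Generalized backscattering and the Lax--Phillips transform, \emph{Serdica Math. J.} 34 (2008), 355--372.

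\bibitem{Me} C. J. Mero\~no, Recovery of the singularities of a potential from backscattering data in general dimension, arXiv:1709.00748.

\bibitem{No} R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential, \emph{Comm. Math. Phys.} 161 (1994), 569--595.

\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and V. Serov, Recovering singularities from backscattering in two dimensions, \emph{Comm. Partial Differential Equations} 26 (2001), 697--715.

\bibitem{RS1} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} 36 (2020), 035005.

\bibitem{RS2} Rakesh and M. Salo, Fixed angle inverse scattering for almost symmetric or controlled perturbations, arXiv:1905.03974.

\bibitem{RU} Rakesh and G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, \emph{Inverse Problems} 30 (2014), 065005.

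\bibitem{RRe} J. M. Reyes and A. Ruiz, Reconstruction of the singularities of a potential from backscattering data in 2D and 3D, \emph{Inverse Probl. Imaging} 6 (2012), 321--355.

\bibitem{RV} A. Ruiz and A. Vargas, Partial recovery of a potential from backscattering data, \emph{Comm. Partial Differential Equations} 30 (2005), 67--96.

\bibitem{St1} P. Stefanov, A uniqueness result for the inverse back-scattering problem, \emph{Inverse Problems} 6 (1990), 1055--1064.

\bibitem{St2} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. Partial Differential Equations} 17 (1992), 55--68.

\bibitem{UV} G. Uhlmann and A. Vasy, Fixed energy inverse problem for exponentially decreasing potentials, arXiv:math/0307253.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

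\end{document}
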